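\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools,fullpage}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textup{(\arabic*)},nosep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmks}{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Vc}{\mathcal V}
\newcommand{\gf}{\mathfrak g}
\newcommand{\cf}{\mathfrak c}
\newcommand{\pf}{\mathfrak p}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
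\newcommand{\re}{\operatorname{Re}}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Knopp's logarithm and cycle integrals]{Knopp's logarithm and the non-vanishing of cycle integrals of all Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that along a positive proportion of the closed geodesics on the modular surface, no cuspidal Hecke eigenform of any weight has a vanishing cycle integral. For weights divisible by $4$, this holds for every geodesic of trace $\pm3$ modulo $9$, and for all geodesics belonging to the maximal orders of at least $3/16$ of the real quadratic fields. The reason is a congruence between the periods of every such eigenform and a $3$-adic version of a logarithm studied by Knopp. We also show that for almost all closed geodesics, the hyperbolic Poincar\'e series is non-zero in every weight in which cusp forms exist.
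\end{abstract}

\maketitle

\section{Introduction and statement of results}

In what follows, $S_{2k}$ is the space of cusp forms of weight $2k$ for $\SL_2(\Z)$, and an \emph{eigenform} is a normalized Hecke eigenform $f=\sum a_f(n)q^n$ in one of these spaces, with coefficient field $K_f$. We reserve $Q=[a,b,c]$ for a primitive integral binary quadratic form of non-square discriminant $D>0$, and $(t,u)$ for the least positive solution of $t^2-Du^2=4$. Classes of such forms correspond to primitive oriented closed geodesics on the modular surface, via
\[
\gamma_Q\coloneqq\begin{pmatrix}(t-bu)/2&-cu\\ au&(t+bu)/2\end{pmatrix}.
\]
Geodesics are always ordered by length. Splitting Zagier's cusp forms $f_{k,D}$ from 1975 \cite{Za} into classes leads to the \emph{hyperbolic Poincar\'e series} and the \emph{cycle integrals}
\[
f_{k,Q}(\tau)\coloneqq\sum_{Q'\sim Q}\frac1{Q'(\tau,1)^k},\qquad
\Cc_f(Q)\coloneqq\int_{\tau_0}^{\gamma_Q\tau_0}f(\tau)Q(\tau,1)^{k-1}d\tau .
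\]
The inner product $\langle f,f_{k,Q}\rangle$ is $\Cc_f(Q)$ times a non-zero constant depending only on $k$ and $D$, and the $f_{k,Q}$ span $S_{2k}$, see \cite{Ka,KZ84}. Poincar\'e's vanishing problem asks, in this setting, when $f_{k,Q}\neq0$. It is much stronger to ask that $\Cc_f(Q)\ne0$ for every eigenform $f\in S_{2k}$. This says that the single series $f_{k,Q}$ generates $S_{2k}$ over the Hecke algebra.

Two recent results come closest to this question. Constantinescu and Nordentoft \cite[Theorem 1.5]{CN} proved that a \emph{fixed} non-zero cusp form has non-zero cycle integrals along a set of geodesics of density one. That set depends on the form. Jin \cite{Jin} proved Zagier's conjecture that $L(f,k)\neq0$ for \emph{every} eigenform with $k$ even, and did the same for certain quadratic twists. His proof uses Fourier coefficients of half-integral weight, and these only register sums of cycle integrals over whole genera. Here we treat individual geodesics and all eigenforms at once.

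Our starting point is the logarithm of $(\tau-\alpha_Q^-)/(\tau-\alpha_Q^+)$, where $\alpha_Q^\pm\coloneqq(-b\pm\sqrt D)/(2a)$. Knopp \cite{Kn} used it to integrate $f_{k,D}$ term by term. Bringmann and Mono \cite[Corollary 1.2]{BM} made the resulting series bimodular by subtracting its value at a second point, which produces the logarithm of a cross-ratio. We move both points to the cusps and take the logarithm $3$-adically. It turns out that the odd periods of every eigenform of weight divisible by $4$ are congruent to this one function. This gives our first theorem.

\begin{thm}\label{thm:even}
Let $D\equiv2\pmod3$, so that $3\mid tu$. Let $k$ be even, let $f\in S_{2k}$ be an eigenform, and let $\pf$ be a prime of $K_f$ above $3$.
\begin{enumerate}
\item If $9\nmid tu$, then $\Cc_f(Q)\neq0$.
\item More precisely, $\re\Cc_f([1,3,1])\ne0$, and the quotient
\[
\rho_f(Q)\coloneqq\frac{\re\Cc_f(Q)}{\re\Cc_f([1,3,1])}\in K_f
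\quad\text{satisfies}\quad
\rho_f(Q)\equiv(t^2+1)\frac{tu}3\pmod\pf .
\]
\item There is a power series $\theta_Q\in\Z_3[[x,y]]$, independent of $k$, $f$ and $\pf$, such that in $K_{f,\pf}$
\[
\rho_f(Q)=\big(\sqrt{D/5}\,\big)^{k-1}\,\theta_Q\!\left(\frac{a_f(2)}{2^{k-1}},\frac{a_f(7)}{7^{k-1}}-8\right),
\qquad\text{where }\sqrt{D/5}\in1+3\Z_3.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:gen}
In each of the following cases, $f_{k,Q}$ generates $S_{2k}$ over the Hecke algebra for every even $k$.
\begin{enumerate}
\item The trace satisfies $t\equiv\pm3\pmod9$. This includes all Markov geodesics.
\item The discriminant $D\equiv2\pmod3$ is fundamental and the class number $h(-3D)$ is prime to $3$. In this case $f_{k,D}$ is a generator as well.
\end{enumerate}
The $D$ in \textup{(2)} have lower density at least $3/16$ among the positive fundamental discriminants.
\end{cor}

For odd $k$, the series $f_{k,Q}$ vanishes whenever $Q\sim-Q$, so a different condition is needed. The next theorem covers both parities.

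\begin{thm}\label{thm:all}\
\begin{enumerate}
\item If $Q=[1,t,1]$ with $t>0$ and $t\equiv\pm6,\pm12\pmod{27}$, then $\Cc_f(Q)\ne0$ for every eigenform $f$ of every weight.
\item The closed geodesics with this property have positive lower density.
\item For a set of closed geodesics of density one, $f_{k,Q}\ne0$ for every $k$ with $S_{2k}\neq0$.
\end{enumerate}
\end{thm}

\begin{rmks}\
\begin{enumerate}
\item Michel asked whether a Maass form has a non-zero period along some geodesic of each large discriminant with large class number \cite[Question 1.1]{CN}. For the fields and holomorphic forms in Corollary \ref{cor:gen} (2), every geodesic works, whatever the class number.
\item By \cite{KZ81}, Corollary \ref{cor:gen} (2) gives $L(f,k)L(f\otimes\chi_D,k)\neq0$. Taking $D=5$, we see that Theorem \ref{thm:even} contains Zagier's conjecture. Kohnen \cite{Ko} earlier used congruences with class numbers modulo $3$ to find, for each even $k\geq6$, one eigenform with a positive proportion of non-zero twists.
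\item The plan of reducing an eigenvector modulo a small prime and classifying the possible reductions is also that of \cite{Jin}, where the classification comes from Nicolas and Serre \cite{NS}. For modular symbols we have to supply the classification, which is Theorem \ref{thm:mult}. The choice of $T_2$ and $T_7$ follows Medvedovsky's description of the Hecke algebra modulo $3$ \cite{Me}. We work in Emerton's completed cohomology \cite{Em} with a filtration going back to Lazard \cite{La}, and we use that $X(3)$ has genus zero as in \cite{CE}. The local sign decomposition of \cite{BKNO} suggests why such a classification should exist, but is not used.
\item We do not know whether the density in Theorem \ref{thm:all} (2) is one.
\end{enumerate}
\end{rmks}

Section \ref{sec:prelim} sets up $3$-adic period functions. Section \ref{sec:T2} describes the kernel of $T_2$ modulo $3$, and Section \ref{sec:T7} the action of $T_7$ on this kernel. Theorem \ref{thm:even} and Corollary \ref{cor:gen} follow in Section \ref{sec:even}, and Theorem \ref{thm:all} in Section \ref{sec:all}.

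\section{Preliminaries}\label{sec:prelim}

\subsection{Binary quadratic forms over $\Z_3$}

An invertible matrix $g$ acts on a form $P=[a,b,c]$ by $gP\coloneqq\det(g)\,P\circ g^{-1}$. This amounts to conjugating $\pmat{-b&-2c\\2a&b}$. Hence scalars act trivially, the discriminant is preserved, and $\alpha_{gP}^\pm=g\alpha_P^\pm$. Put
\[
e_1\coloneqq\pmat{1&0\\0&-1},\qquad e_2\coloneqq\pmat{0&1\\1&0},\qquad e_3\coloneqq\pmat{0&1\\-1&0}.
\]

Let $G\coloneqq\operatorname{PGL}_2(\Z_3)$, let $G_j$ be the kernel of reduction modulo $3^j$, and let $\omega(g)\coloneqq\big(\frac{\det g}3\big)$. The image of $\GL_2(\Z)$ is dense in $G$, and the preimage of $G_j$ is $\pm\Gamma(3^j)$.

Let $\Sc$ be the compact set of forms over $\Z_3$ of discriminant $-4$. For $P\in\Sc$ the coefficient $a$ is a unit and $\alpha_P^\pm=(-b\pm2i)/(2a)\in\Z_3[i]$. An upper triangular matrix moves $i$ to $\alpha_P^+$, so $G$ is transitive on $\Sc$. For $b\in3\Z_3$ we write
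\[
P_b\coloneqq[a,b,a]\in\Sc,\qquad a=\sqrt{1+b^2/4}\in1+3\Z_3 .
\]
If $D\equiv2\pmod3$, we let $\lambda_D\coloneqq\sqrt{-D/4}\in1+3\Z_3$ and $Q^*\coloneqq Q/\lambda_D\in\Sc$. We then embed $\Q(\sqrt D)$ in $\Q_3(i)$ by $\sqrt D\mapsto2i\lambda_D$.

\subsection{Modular symbols}

A \emph{modular symbol} is a function $m\{r,s\}$ of $r,s\in\PP^1(\Q)$ such that $m\{r,s\}+m\{s,s'\}=m\{r,s'\}$.

\begin{defn}
For a topological $\Z_3$-module $R$, let $W_k(R)$ consist of the modular symbols $\Phi$ with values in the continuous functions $\Sc\to R$ such that, for all $\gamma\in\GL_2(\Z)$,
\begin{equation}\label{eq:W}
\Phi\{\gamma r,\gamma s\}(\gamma P)=\det(\gamma)^k\,\Phi\{r,s\}(P),\qquad
\Phi\{r,s\}(-P)=(-1)^{k-1}\Phi\{r,s\}(P).
\end{equation}
\end{defn}

This space depends only on the parity of $k$. Every path is a sum of $\SL_2(\Z)$-translates of $\{0,\infty\}$. So $\Phi$ is determined by its \emph{period function} $\Phi\{0,\infty\}$, and it is bounded if $R$ is a $3$-adic field. For primes $\ell\ne3$ we have the commuting Hecke operators
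\[
(T_\ell\Phi)\{r,s\}(P)\coloneqq\sum_\delta\Phi\{\delta r,\delta s\}(\delta P).
\]
Here and below $\delta$ runs over the $\ell+1$ integral matrices of determinant $\ell$ modulo $\SL_2(\Z)$ on the left. We also put
\[
z_Q(\Phi)\coloneqq\Phi\{\infty,\gamma_Q\infty\}(Q^*),\qquad F_\Phi(x)\coloneqq\Phi\{0,\infty\}(P_{3x})\quad(x\in\Z_3).
\]
The function $F_\Phi$ is odd, by \eqref{eq:W} with $\gamma=e_1$.

\begin{lemma}\label{lem:Phif}
Let $f\in S_{2k}$ be an eigenform. There is a real $\Omega_f\neq0$ such that, for real $P$,
\[
\Phi_f\{r,s\}(P)\coloneqq\Omega_f^{-1}\re\int_r^sf(\tau)P(\tau,1)^{k-1}d\tau
\]
is a polynomial in $P$ over $K_f$. For each $\pf\mid3$ these polynomials define a non-zero element of $W_k(K_{f,\pf})$, and
\[
T_\ell\Phi_f=\ell^{1-k}a_f(\ell)\Phi_f,\qquad \Omega_f^{-1}\re\Cc_f(Q)=\lambda_D^{k-1}z_Q(\Phi_f).
\]
\end{lemma}

\begin{proof}
The period function involves only the integrals $\int_0^{i\infty}f(\tau)\tau^nd\tau$ with $n$ odd. These lie in a common line $\Omega_fK_f$ by Manin's theorem \cite{Ma}, and the first is non-zero because $L(f,2)\ne0$. The transformation laws and eigenvalues follow from the substitutions $\tau\mapsto\gamma\tau$, $-\overline\tau$ and $\delta\tau$. For the last formula, let $\tau_0\to i\infty$.
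\end{proof}

\subsection{Knopp's logarithm}

For $P\in\Sc$ define
\[
\Kc\{r,s\}(P)\coloneqq\frac1{3i}\log_3\frac{(s-\alpha_P^-)(r-\alpha_P^+)}{(s-\alpha_P^+)(r-\alpha_P^-)}.
\]
The cross-ratio is a unit of norm one in $\Z_3[i]$, so its logarithm lies in $3i\Z_3$.

\begin{lemma}\label{lem:Knopp}
We have $\Kc\in W_0(\Z_3)$ and $T_\ell\Kc=(\ell+1)\Kc$. If $D\equiv2\pmod3$ and $\varepsilon_D\coloneqq(t+u\sqrt D)/2$, then
\[
z_Q(\Kc)=\frac{2\log_3\varepsilon_D}{3i}\equiv-(t^2+1)\frac{tu}3\pmod3 .
\]
\end{lemma}

\begin{proof}
The first two claims follow from the invariance of the cross-ratio, and the equality holds because $\gamma_Q$ multiplies $(r-\alpha_Q^-)/(r-\alpha_Q^+)$ by $\varepsilon_D^2$. Since $t^2+u^2\equiv1\pmod3$, we have $3\mid tu$. Now $\varepsilon_D^2=w+tu\lambda_Di$ with $w=(t^2-2)/2$, and taking norms gives $w\equiv\pm1\pmod9$. Hence $\log_3\varepsilon_D^2\equiv wtu\,i\pmod9$, where $w\equiv-(t^2+1)\pmod3$.
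\end{proof}

\section{The operator $T_2$}\label{sec:T2}

\subsection{Leading forms}

Let $\Mc$ be the space of $\F_3$-valued modular symbols that are invariant under some $\Gamma(3^j)$. The action $(\gamma m)\{r,s\}\coloneqq m\{\gamma^{-1}r,\gamma^{-1}s\}$ of $\GL_2(\Z)$ extends by continuity to $G$. It commutes with the operators
\[
(T_\ell m)\{r,s\}\coloneqq\sum_\delta(\delta m)\{\delta r,\delta s\}.
\]
Let $I$ be the augmentation ideal of $\F_3[G_1]$, and let $\Mc_n$ be the subspace killed by $I^{n+1}$. These subspaces exhaust $\Mc$, since each $G_1/G_j$ is a $3$-group. The \emph{degree} of $m$ is the least $n$ with $m\in\Mc_n$.

We identify $G_1/G_2$ with $\gf\coloneqq\mathfrak{sl}_2(\F_3)$ by $1+3X\mapsto X$. The group $G$ acts irreducibly on $\gf$ by conjugation. For $\cf=(x:y)\in\PP^1(\F_3)$ put $n_\cf\coloneqq\pmat{-xy&x^2\\-y^2&xy}$. Explicitly,
\[
n_\infty=-e_2-e_3,\qquad n_0=e_2-e_3,\qquad n_{\pm1}=\mp e_1+e_3 .
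\]
These elements span $\gf$, and
\begin{equation}\label{eq:nc}
gn_\cf g^{-1}=\omega(g)n_{g\cf},\qquad\sum_\cf n_\cf=0,\qquad
\sum_\cf n_\cf\otimes n_\cf=e_3\otimes e_3-e_1\otimes e_1-e_2\otimes e_2 .
\end{equation}

The group $\Gamma(3)$ is free on three parabolic elements, and reduction $r\mapsto\overline r$ identifies its cusps with $\PP^1(\F_3)$. For $m\in\Mc_0$, the homomorphism $g\mapsto m\{r,gr\}$ on $\Gamma(3)$ is independent of $r$. It therefore kills all parabolic elements, and so is zero. Consequently
\begin{equation}\label{eq:M0}
m\{r,s\}=\sigma_m(n_{\overline s}-n_{\overline r})
\end{equation}
for a unique linear form $\sigma_m$ on $\gf$. In particular $T_\ell=\ell+1$ on $\Mc_0$. As $T_\ell$ commutes with $I$, we get
\begin{equation}\label{eq:lower}
(T_\ell-\ell-1)\Mc_n\subseteq\Mc_{n-1}.
\end{equation}

For $m\in\Mc_n$, define the \emph{leading form}
\[
\sigma_m(X_1,\dots,X_n,Y)\coloneqq\sigma_{(g_1-1)\cdots(g_n-1)m}(Y),
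\]
where $g_j\in G_1$ lifts $X_j\in\gf$. Each $g\in G_2$ is a cube in $G_1$, so $g-1\in I^3$. This applies in particular to commutators. Hence $\sigma_m$ is well defined, multilinear, and symmetric in $X_1,\dots,X_n$. It vanishes exactly when $m\in\Mc_{n-1}$, and \eqref{eq:nc} gives
\begin{equation}\label{eq:equiv}
\sigma_{gm}=\omega(g)\,\sigma_m\circ g^{-1}\qquad(g\in G).
\end{equation}

\subsection{The kernel of $T_2$}

Let $\Vc$ be the kernel of $T_2$ on $\Mc$, and let $\Vc_n\coloneqq\Vc\cap\Mc_n$. Consider the graded quotient
\[
A\coloneqq\F_3[e_1,e_2,e_3]/(e_1^2+e_2^2-e_3^2)
\]
of the symmetric algebra of $\gf$. Sending $e_1,e_2,e_3$ to $2\xi\zeta$, $\xi^2-\zeta^2$, $\xi^2+\zeta^2$ identifies $A_n$ with the binary forms of degree $2n$ in $\F_3[\xi,\zeta]$.

\begin{lemma}\label{lem:conic}
If $m\in\Vc_n$, then $\sigma_m$ factors through $A_{n+1}$.
\end{lemma}

\begin{proof}
After applying $n-1$ factors $g_j-1$, we may assume $n=1$. By \eqref{eq:nc}, we must show that $B\coloneqq\sigma_m$ is symmetric and that $\sum_\cf B(n_\cf,n_\cf)=0$.

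For $g\in\Gamma(3)$ with image $X\in\gf$, put $\beta_g(r)\coloneqq m\{r,gr\}$. Then
\begin{equation}\label{eq:beta}
\beta_g(s)-\beta_g(r)=\big((g^{-1}-1)m\big)\{r,s\}=-B(X,n_{\overline s}-n_{\overline r}).
\end{equation}
So $\beta_g$ is a function on $\PP^1(\F_3)$, and therefore $\beta_{gg'}=\beta_g+\beta_{g'}$. Since $\Gamma(3)$ has rank three, $\beta_g$ depends only on $X\in\Gamma(3)/\Gamma(9)$, and we write $\beta_X$. By \eqref{eq:beta}, the linear form $\mu(X)\coloneqq\beta_X(\cf)+B(X,n_\cf)$ does not depend on $\cf$. The element $n_\cf$ has a lift to $\Gamma(3)$ fixing a cusp above $\cf$, so $\beta_{n_\cf}(\cf)=0$. Thus $\sum_\cf B(n_\cf,n_\cf)=\mu(\sum_\cf n_\cf)=0$.

Next, $\varphi(r)\coloneqq m\{\infty,r\}$ is $\Gamma(9)$-invariant. We view it as an even function of primitive vectors $v$ modulo $9$. For each $\delta$ of determinant $2$, choose $\gamma\in\GL_2(\Z)$ with $\delta\equiv4\gamma\pmod9$. Then $\delta m=\gamma m$ and $\gamma^{-1}\delta v\equiv4v$. For a primitive $v\in\Z^2$, the vector $\delta v$ is primitive for two of the three $\delta$, and twice a primitive vector for the third. Hence
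\[
(T_2m)\{r,s\}=H(s)-H(r),\qquad H(v)\coloneqq2\varphi(4v)+\varphi(2v).
\]
Let $\cf$ be the class of $v$, and suppose that $Xv\equiv v\pmod3$. Then $\varphi(4v)=\varphi(v)+\beta_X(\cf)$ and $\varphi(2v)=\varphi(16v)=\varphi(v)+2\beta_X(\cf)$, so $H(v)=\beta_X(\cf)$.

As $T_2m=0$, the function $H$ is a constant. Taking $X=\pm e_1,\pm e_2$ gives
\[
\beta_{e_1}(\infty)=-\beta_{e_1}(0)=\beta_{e_2}(1)=-\beta_{e_2}(-1)=H .
\]
Since $n_\infty-n_0=e_2$ and $n_1-n_{-1}=e_1$, equation \eqref{eq:beta} yields $B(e_1,e_2)=B(e_2,e_1)$. The same holds for all $G$-translates of $m$. As $\bigwedge^2\gf\cong\gf$ is irreducible, $B$ is symmetric.
\end{proof}

\begin{prop}\label{prop:gr}
For every $n\geq0$, the map $m\mapsto\sigma_m$ is an isomorphism from $\Vc_n/\Vc_{n-1}$ onto the dual of $A_{n+1}$.
\end{prop}

\begin{proof}
Only surjectivity is in question. The common kernels of the leading forms make up a graded ideal of $A$, because $\sigma_m(XY)=\sigma_{(g-1)m}(Y)$ if $g$ lifts $X\in\gf$. Suppose that this ideal is non-zero. Then $\dim\Vc_n/\Vc_{n-1}$ is bounded, and \eqref{eq:lower} gives
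\[
\dim\Mc_n\le\sum_{j\le n}\dim\Vc_j=O(n^2).
\]

On the other hand, a $G_j$-invariant symbol is an alternating function on the edges of the Farey triangulation of $X(3^j)$ with sum zero around each triangle. Such symbols form a space of dimension at least $(\frac12-\frac13)|\PSL_2(\Z/3^j\Z)|=2\cdot27^{j-1}$. They all lie in $\Mc_{3^j}$. Indeed, among more than $3^j$ basis vectors of $\gf$ one occurs at least $3^{j-1}$ times, and $(g-1)^{3^{j-1}}=g^{3^{j-1}}-1$ kills these symbols for $g\in G_1$. This is a contradiction for large $j$.
\end{proof}

\subsection{Period functions in the kernel of $T_2$}

To $\Phi\in W_k(\F_3)$ we attach the symbol $m\{r,s\}\coloneqq\Phi\{r,s\}(P_0)$. It lies in $\Mc$, because the period function is locally constant. By \eqref{eq:W} and density,
\begin{equation}\label{eq:Phim}
\Phi\{r,s\}(gP_0)=\omega(g)^k(gm)\{r,s\}\qquad(g\in G).
\end{equation}
So $\Phi\mapsto m$ is injective, and it takes $T_\ell\Phi$ to $\big(\frac\ell3\big)^kT_\ell m$. We let $\Phi$ inherit the degree and the leading form of $m$. By \eqref{eq:lower}, the operators $T_2$ and $T_7-8$ are locally nilpotent on $W_k(\F_3)$.

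The \emph{degree} of a function $\Z\to\F_3$ is the order of its last non-zero finite difference. Functions of degree at most $8$ have period $9$. Their degree is unchanged if the variable is multiplied by an integer prime to $3$.

\begin{lemma}\label{lem:sphere}
Let $\Phi\in W_k(\F_3)$ be non-zero of degree $n$, with leading form $\sigma$, and let $T_2\Phi=0$.
\begin{enumerate}
\item We have $n\equiv2k+1\pmod4$. The form $\sigma$ vanishes on $e_3A_n$ and on $e_1e_2^n$, so it is determined by $\sigma(e_2^{n+1})\ne0$.
\item If either $\Phi$ or $F_\Phi$ has degree at most $8$, then their degrees agree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrices $1+3e_3$ and $\varrho\coloneqq1+e_3$ fix $P_0$, while $e_1P_0=-P_0$. So \eqref{eq:Phim} gives $(1+3e_3)m=m$, $\varrho m=(-1)^km$ and $e_1m=-m$. By \eqref{eq:equiv}, the form $\sigma$ is
\begin{itemize}[nosep]
\item invariant under $(e_1,e_2,e_3)\mapsto(e_1,-e_2,-e_3)$, and
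\item multiplied by $(-1)^{k+1}$ under $\varrho\colon(e_1,e_2,e_3)\mapsto(-e_2,e_1,e_3)$.
\end{itemize}
This rules out $n=0$. For $n\ge1$, the invariance of $m$ under $1+3e_3$ shows that $\sigma$ kills $e_3A_n$. The quotient $A_{n+1}/e_3A_n$ has the basis $e_2^{n+1}$, $e_1e_2^n$. Invariance under $\varrho^2$ forces $n$ to be odd, and then the first symmetry gives $\sigma(e_1e_2^n)=0$. Finally, $\varrho$ takes $e_2^{n+1}$ to $e_1^{n+1}\equiv(-1)^{(n+1)/2}e_2^{n+1}$, so $(n+1)/2\equiv k+1\pmod2$.

(2) Let $g\coloneqq1+3e_2$. For $v\in\Z$, diagonalizing $g$ gives
\[
g^vP_0=P_{3x_v},\qquad x_v\coloneqq\tfrac13\big((-2)^{-v}-(-2)^v\big)\equiv5v\pmod9,
\]
and the $x_v$ are dense in $\Z_3$. By \eqref{eq:Phim} and \eqref{eq:M0}, the $n$-th difference of $v\mapsto F_\Phi(x_v)$ is the non-zero constant $\sigma(e_2^{n+1})$. Under either hypothesis one of the two functions has period $9$, and hence $F_\Phi(x_v)=F_\Phi(5v)$.
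\end{proof}

\section{The operator $T_7$}\label{sec:T7}

\subsection{Five period functions}

The action of $T_7$ in all degrees will be deduced from the following fact in degree five.

\begin{prop}\label{prop:five}
There is $\Theta\in W_0(\F_3)$ of degree at most $5$ with $T_2\Theta=0$ and $(T_7-8)\Theta\ne0$.
\end{prop}

\begin{proof}
We combine five eigenvectors in $W_0(\Q_3)$. Four of them are $\Kc$ and the symbols of the eigenforms $\Delta_{12},\Delta_{16},\Delta_{20}$ of weights $12,16,20$.

\smallskip\noindent
\textbf{Step 1: A symbol attached to $\eta^8$.}
For $P=[a,b,c]$ over $\Z_{(3)}$ with discriminant $\equiv2\pmod3$, let $\kappa(P)\coloneqq\big(\frac{ab}3\big)\in\{0,\pm1\}$ and consider
\[
\re\left(e^{-2\pi i\kappa(P)/3}\int_r^s\eta(\tau)^8P(\tau,1)\,d\tau\right).
\]
Modulo $3$, the matrices $\pmat{1&1\\0&1}$, $e_3$, $e_1$ change $\kappa$ into $\kappa+1$, $\kappa$, $-\kappa$. The transformation law of $\eta^8$ therefore gives \eqref{eq:W} with $k$ even.

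The representatives $\delta=\pmat{\ell&0\\0&1},\pmat{1&3j\\0&\ell}$ all multiply $\kappa$ by $\ell$. Since $\eta(3\tau)^8=q-8q^4+20q^7+\cdots$ is the newform of weight $4$ and level $9$, our symbol has eigenvalue $0$ under $T_2$ and $20/7$ under $T_7$.

The integrals of $\eta^8$ and $\tau^2\eta^8$ from $0$ to $i\infty$ are imaginary and opposite, while that of $\tau\eta^8$ is real and non-zero. So, after scaling, the period function is
\[
\phi(P)=2b\quad\text{if }3\mid b,\qquad \phi(P)=-b+\nu\kappa(P)(a-c)\quad\text{otherwise},
\]
for some real $\nu$. The relation $\{0,\infty\}=\{0,1\}+\{1,\infty\}$ gives $\phi([1,0,1])=\phi([2,2,1])+\phi([1,2,2])$, that is, $\nu=2$. The symbol is thus rational, and it extends by $3$-adic continuity to an element of $W_0(\Z_3)$.

\smallskip\noindent
\textbf{Step 2: The values at $P_b$.}
For $\Delta_{12},\Delta_{16},\Delta_{20}$, the integrals $\int_0^{i\infty}f(\tau)\tau^nd\tau$ with $n=1,3,\dots,k-1$ are proportional to
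\[
(-48,25,-20),\qquad(-936,245,-98,70),\qquad(-34272,5005,-968,280,-168),
\]
and they are symmetric under $n\mapsto2k-2-n$. These classical ratios are determined by the period relations, see \cite{Ma,KZ84}. Expand $(a\tau^2+b\tau+a)^{k-1}$ and insert $a^2=1+b^2/4$. This gives the following table, in which $x_j$ and $y_j$ are the eigenvalues of $T_2$ and $T_7$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|l}
j&\text{source}&x_j&y_j&\Phi_j\{0,\infty\}(P_b)\text{ up to a constant}\\\hline
0&\Kc&3&8&\arctan(b/2)\\
1&\eta^8&0&20/7&b\\
2&\Delta_{12}&-3/4&-16744/7^5&b(4-3b^2)\\
3&\Delta_{16}&27/16&2822456/7^7&b(4-3b^2)(236+39b^2)\\
4&\Delta_{20}&57/64&-16917544/7^9&b(4-3b^2)(4944+1784b^2+153b^4)
\end{array}
\]
Each entry of the last column is a multiple of a series $\sum_{n\text{ odd}}s_nb^n$ with $s_1=1$ and $ns_n\in\Z_3$. Scale $\Phi_j$ so that $F_{\Phi_j}(1)=1$. Then $F_{\Phi_j}(x)$ is a unit times $\sum s_n3^{n-1}x^n$. The terms with $n\geq7$ lie in $3^6\Z_3$, and $x^5-120\binom x5$ has degree $4$. So on $\Z_3$, each $F_{\Phi_j}$ agrees modulo $3^6$ with a polynomial of degree at most $5$, and modulo $3^5$ with one of degree at most $4$.

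Now suppose that $\sum c_j\Phi_j$ lies in $W_0(\Z_3)$ and that its reduction is killed by $T_2$. Lemma \ref{lem:sphere} (2) shows that, for $e\in\{4,5\}$,
\begin{equation}\label{eq:deg}
\text{the reduction has degree at most $e$ if all }c_j\in3^{-e}\Z_3 .
\end{equation}

\smallskip\noindent
\textbf{Step 3: Integrality.}
Let $\Lambda$ be the set of $\sum c_j\Phi_j$ with $c_j\in3^{-5}\Z_3$ and $\sum c_jx_j^n\in\Z_3$ for all $n\ge0$. We claim that $\Lambda\subseteq W_0(\Z_3)$.

The lattice $\Lambda$ is stable under $T_2$. As all $x_j\in3\Z_3$, some power of the ideal $(3,T_2)$ maps it into $W_0(\Z_3)$. If the claim fails, there is thus a non-integral $\Psi\in\Lambda$ for which $3\Psi$ and $T_2\Psi$ are integral. The reduction of $3\Psi$ is non-zero and killed by $T_2$. It has degree at most $4$ by \eqref{eq:deg}. By Lemma \ref{lem:sphere}, the function $F_{3\Psi}$ has degree exactly $1$ modulo $3$. But $F_{3\Psi}(0)=0$ and $F_{3\Psi}(1)=3\sum c_j\equiv0$, a contradiction.

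\smallskip\noindent
\textbf{Step 4: A divided difference.}
Take $c_j\coloneqq\prod_{l\ne j}(x_j-x_l)^{-1}$ and $\Psi\coloneqq\sum c_j\Phi_j$. The differences $x_0-x_4$ and $x_1-x_3$ have valuation $3$, and all others have valuation $1$. So all $c_j\in3^{-6}\Z_3$, and $c_4$ has valuation $-6$. Each sum $\sum c_jx_j^n$ is zero or a complete symmetric polynomial in the $x_j$. Hence $3\Psi$ and $T_2\Psi$ lie in $\Lambda$. The reduction $\Theta$ of $3\Psi$ is therefore killed by $T_2$, and it has degree at most $5$ by \eqref{eq:deg}.

The operator $Z\coloneqq7T_7-20-4T_2^2$ acts on $\Theta$ as $T_7-8$. Its eigenvalues on $\Phi_0,\dots,\Phi_4$ are
\[
0,\qquad0,\qquad-\frac{3^6\cdot55}{2^2\cdot7^3},\qquad-\frac{3^6\cdot10919}{2^6\cdot7^5},\qquad-\frac{3^5\cdot12943355}{2^{10}\cdot7^6}.
\]
As $3\nmid12943355$, the value $F_{3Z\Psi}(1)$ is a unit. Thus $(T_7-8)\Theta\neq0$.
\end{proof}

\subsection{Multiplicity one}

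\begin{thm}\label{thm:mult}
The common kernel of $T_2$ and $T_7-8$ on $W_k(\F_3)$ has dimension at most one. Its non-zero elements have degree $1$ if $k$ is even, and degree $3$ if $k$ is odd.
\end{thm}

\begin{proof}
Put $Y\coloneqq T_7-8$. With $\Theta$ as in Proposition \ref{prop:five}, the symbol $Y\Theta$ has degree at least $1$ by Lemma \ref{lem:sphere} (1). So $Y\Vc_5\not\subseteq\Vc_0$, and applying $I$ gives $Y\Vc_4\ne0$. Let $d\le4$ be minimal with $Y\Vc_d\neq0$. Since $Y$ commutes with $I$, we have $Y\Vc_n\subseteq\Vc_{n-d}$ for all $n$.

By Proposition \ref{prop:gr}, there are unique linear maps $Y^*\colon A_n\to A_{n+d}$, for $n\geq1$, with $\sigma_{Ym}=\sigma_m\circ Y^*$. They commute with $G$ and with multiplication by $A_1$, and $Y^*A_1\ne0$. In particular $XY^*(X')=X'Y^*(X)$ for $X,X'\in A_1$. Taking $X=\xi^2$ and $X'=\zeta^2$ shows that $\xi^2$ divides $Y^*(\xi^2)$. Hence $Y^*$ is multiplication by a non-zero $G$-invariant element $R\in A_d$.

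We claim that $e_3\nmid R$. The conjugates of $e_3$ are, up to sign, $e_3$ and $e_1\pm e_2$. These are three distinct irreducible quadratic forms in $\F_3[\xi,\zeta]$. If $e_3$ divides $R$, then so does their product, which changes sign under conjugation by $e_1$. The quotient would span a line in $A_0$ or $A_1=\gf$ on which $G$ acts by a non-trivial character. There is no such line.

The ring $A/e_3A=\F_3[e_1,e_2]/(e_1^2+e_2^2)$ is a domain whose pieces of positive degree have dimension two. Therefore
\[
A_{n+1}=e_3A_n+RA_{n+1-d}\qquad(n\geq4).
\]
Let $\Phi\ne0$ lie in the common kernel and have degree $n\geq4$. Its leading form kills the first summand by Lemma \ref{lem:sphere} (1), and the second because $Y\Phi=0$. This is impossible. So $n\le3$, and Lemma \ref{lem:sphere} (1) determines $n$. It also shows that any two such $\Phi$ have a non-trivial linear combination of smaller degree, which must vanish.
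\end{proof}

\begin{cor}\label{cor:red}
Let $f\in S_{2k}$ be an eigenform and $\pf\mid3$. Scale $\Phi_f$ to be $\pf$-integral with non-zero reduction. If $k$ is even, this reduction is a multiple of $\Kc$ modulo $3$. If $k$ is odd, it is a multiple of a symbol $\Xi\in W_1(\F_3)$ of degree $3$ that is independent of $k$, $f$ and $\pf$.
\end{cor}

\begin{proof}
The reduction is an eigenvector of the locally nilpotent operators $T_2$ and $T_7-8$, so both kill it. Now extend scalars in Theorem \ref{thm:mult} to the residue field of $\pf$.
\end{proof}

\section{Proof of Theorem \ref{thm:even} and of Corollary \ref{cor:gen}}\label{sec:even}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Write $z_5\coloneqq z_{[1,3,1]}$. For this form $(t,u)=(3,1)$, so $z_5(\Kc)\equiv-1\pmod3$ by Lemma \ref{lem:Knopp}. Corollary \ref{cor:red} gives $z_5(\Phi_f)\ne0$. Together with Lemma \ref{lem:Phif}, it also gives
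\begin{equation}\label{eq:rho}
\rho_f(Q)=\left(\frac{\lambda_D}{\lambda_5}\right)^{k-1}\frac{z_Q(\Phi_f)}{z_5(\Phi_f)}
\equiv\frac{z_Q(\Kc)}{z_5(\Kc)}\equiv(t^2+1)\frac{tu}3\pmod\pf .
\end{equation}
This proves (2), and (1) follows.

For (3), note that $3$, $T_2$ and $T_7-8$ are locally nilpotent on $W_0(\Q_3/\Z_3)$. Its Pontryagin dual $N$ is thus a compact $\Z_3[[x,y]]$-module, with $x=T_2$ and $y=T_7-8$. By Theorem \ref{thm:mult}, the quotient $N/(3,x,y)N$ is spanned by $z_5$. Nakayama's lemma gives $z_Q=\theta_Qz_5$ for some $\theta_Q\in\Z_3[[x,y]]$.

Apply this identity to the coordinates of $3^{-j}\Phi_f$ in a $\Z_3$-basis of the integers of $K_{f,\pf}$, and let $j\to\infty$. The eigenvalues $x_f,y_f$ of $x,y$ on $\Phi_f$ lie in $\pf$, and we obtain $z_Q(\Phi_f)=\theta_Q(x_f,y_f)z_5(\Phi_f)$. Now use the equality in \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gen}]
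(1) If $t\equiv\pm3\pmod9$, then $Du^2\equiv2\pmod3$. So $D\equiv2\pmod3$ and $9\nmid tu$. A Markov geodesic has trace $3m$ with $m$ a Markov number, and such numbers are prime to $3$, see \cite{Ai}.

(2) Let $h^+$ be the number of classes of discriminant $D$. By \cite[Theorems 5.11 and 5.24, Corollary 5.13]{Wa},
\[
h(-3D)=L_3(0,\chi_D)\equiv L_3(1,\chi_D)=\frac43\cdot\frac{h^+\log_3\varepsilon_D}{\sqrt D}\pmod3 .
\]
By Lemma \ref{lem:Knopp}, the right-hand side is congruent to $\pm h^+tu/3$. Hence $9\nmid tu$ and $3\nmid h^+$. Theorem \ref{thm:even} (2) shows that each $\rho_f(Q)$ is non-zero, and so is their sum over the $h^+$ classes.

The $D\equiv2\pmod3$ make up $3/8$ of the positive fundamental discriminants. For these, $-3D$ runs through the negative fundamental discriminants that are $\equiv3\pmod9$. Those with class number prime to $3$ have lower density at least $1/2$ in this progression, by the Davenport--Heilbronn theorem in the form given in \cite{NH}.
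\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

We use the Chebotarev theorem for closed geodesics \cite{Sa}. It states that in any finite quotient $H$ of $\PSL_2(\Z)$, the geodesics with $\gamma_Q$ in a given conjugacy class $C$ have density $|C|/|H|$.

\subsection{Eigenforms of all weights}

\begin{proof}[Proof of Theorem \ref{thm:all} \textup{(1)} and \textup{(2)}]
(1) Even $k$ are covered by Theorem \ref{thm:even}. For odd $k$ it suffices, by Corollary \ref{cor:red}, to show that $z_Q(\Xi)\neq0$. The function $F_\Xi$ is odd, and it has degree $3$ by Lemma \ref{lem:sphere} (2). So
\[
F_\Xi(x)=\alpha\binom{x+1}3+\beta x,\qquad\alpha\ne0 .
\]
For $Q=[1,t,1]$ with $3\mid t$, we have $\gamma_Q\infty=0$ and $\lambda_D\equiv1\pmod9$. Hence $z_Q(\Xi)=-F_\Xi(t/3)$. The form $[1,3,1]$ is equivalent to its negative, so $\Cc_f([1,3,1])=0$ for the eigenform of weight $18$. This forces $\beta=0$. Finally, $3\nmid\binom{x+1}3$ for $x\equiv\pm2,\pm4\pmod9$.

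(2) Let $Q_1\coloneqq[1,6,1]$, and let $\Phi$ be either $\Xi$ or $\Kc$ modulo $3$. Then $z_{Q_1}(\Phi)\ne0$. Choose $j\geq1$ such that both symbols depend only on $P$ modulo $3^j$. On $\Gamma(3^j)$ the two maps $\gamma\mapsto\Phi\{\infty,\gamma\infty\}$ are homomorphisms to a finite group. Let $\Gamma'$ be a normal subgroup of finite index in $\SL_2(\Z)$ that lies in both kernels.

If $\gamma_Q\in\pm\gamma_{Q_1}\Gamma'$, then $D\equiv2\pmod3$, $Q^*\equiv\pm Q_1^*\pmod{3^j}$, and $\Phi\{\infty,\gamma_Q\infty\}=\Phi\{\infty,\gamma_{Q_1}\infty\}$. So $z_Q(\Phi)\ne0$ for both symbols. Corollary \ref{cor:red} and the Chebotarev theorem finish the proof.
\end{proof}

\subsection{Poincar\'e series of all weights}

The last part uses large primes in place of $3$. Let $\Gamma\coloneqq\PSL_2(\Z)=C_2*C_3$ and $U\coloneqq\pmat{1&1\\0&1}$. Let $p\geq31$ be prime, and regard $\Gamma_0(p)$ and $\Gamma_1(p)$ as subgroups of $\Gamma$. For every $\Z_{(p)}[\Gamma]$-module $V$, the Mayer--Vietoris sequence gives
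\begin{equation}\label{eq:MV}
H_1(\Gamma,V)=\ker(V\to V_{C_2}\oplus V_{C_3}).
\end{equation}
In particular, $H_1(\Gamma,\cdot)$ preserves injections.

For a character $\chi\colon\Gamma_0(p)/\Gamma_1(p)\to\F_p^\times$, put $H_\chi\coloneqq H_1(\Gamma_0(p),\chi)=H_1(\Gamma,\operatorname{Ind}\chi)$. The natural map $\Gamma_1(p)\to H_\chi$, $\gamma\mapsto[\gamma]$, is onto, since the index of $\Gamma_1(p)$ in $\Gamma_0(p)$ is prime to $p$. By \eqref{eq:MV},
\[
\dim H_\chi\ge p+1-\tfrac{p+3}2-\tfrac{p+5}3\geq3 .
\]

Call a geodesic \emph{$p$-parabolic} if $\gamma_Q$ has order $p$ in $\PSL_2(\F_p)$. This has density $2/p$, independently for different $p$. Call it \emph{$p$-exceptional} if some conjugate $\gamma$ of $\gamma_Q$ lies in $\Gamma_1(p)$ and satisfies $[\gamma]\in\F_p[U]$ in some $H_\chi$. For each of the $(p-1)/2$ characters, these $\gamma$ form a subgroup of index at least $p^2(p^2-1)/2$ in $\Gamma$, with at most $p+1$ conjugates. So the $p$-exceptional geodesics have density at most $p^{-2}$.

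Let $s_p(n)$ denote the sum of the digits of $n$ in base $p$.

\begin{lemma}\label{lem:exc}
If $Q$ is $p$-parabolic, $s_p(2k-2)\ge p$ and $f_{k,Q}=0$, then $Q$ is $p$-exceptional.
\end{lemma}

\begin{proof}
Let $w\coloneqq2k-2$, and let $V$ be the module of forms of degree $w$ in $\Z_{(p)}[X,Y]$. By the Eichler--Shimura theorem, the cohomology classes of cusp forms and their conjugates span the annihilator of the cycle $U\otimes Y^w$. All of them vanish on $\gamma_Q\otimes Q^{k-1}$, so this cycle is a rational multiple of $U\otimes Y^w$ in the torsion-free module $H_1(\Gamma,V)$. Under \eqref{eq:MV}, the latter cycle becomes the primitive vector $\pm(X^w-Y^w)$. The multiplier therefore lies in $\Z_{(p)}$.

By Lucas' theorem, for each $0\le s<p$ there is an $n<w$ with $s_p(n)=s$ and $p\nmid\binom wn$. As $x^n=x^s$ on $\F_p$, a Vandermonde determinant shows that $Y^w$ and the $(X+xY)^w$ with $x\in\F_p$ are linearly independent modulo $p$. They span a copy of $\operatorname{Ind}\chi$ for some $\chi$, so $H_\chi$ injects into $H_1(\Gamma,V/pV)$.

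After conjugation, $\gamma_Q\in\Gamma_1(p)$ and $Q\equiv cY^2\pmod p$ with $p\nmid c$. The two cycles then reduce to $c^{k-1}[\gamma_Q]$ and $[U]$ in $H_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all} \textup{(3)}]
Let $\epsilon>0$. Since $\sum1/p$ diverges and $\sum1/p^2$ converges, there is a finite set $\mathcal P$ of primes $p\geq31$ with the following property. Outside a set of density at most $\epsilon$, each geodesic is $p$-parabolic for at least two $p\in\mathcal P$ and $p$-exceptional for none.

If $f_{k,Q}=0$ for such a geodesic, Lemma \ref{lem:exc} gives $s_p(2k-2)<p$ for two primes in $\mathcal P$. By a theorem of Senge and Straus \cite{SS}, only finitely many integers have digit sums below a given bound in two multiplicatively independent bases. So $k$ lies in a finite set depending only on $\mathcal P$. For each of these $k$ with $S_{2k}\ne0$, the geodesics with $f_{k,Q}=0$ have density zero, by the theorem of \cite{CN} quoted in the introduction. As $\epsilon$ was arbitrary, the theorem follows.
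\end{proof}

\end{document}
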